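\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\LL{\mathbb{L}}
\def\Lb{\mathbf{L}}
\def\Sb{\mathbf{S}}
\def\Hb{\mathbf{H}}
\def\Ab{\mathbf{A}}
\def\Ac{\mathcal{A}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}}
\def\1{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Doob-Meyer-Mertens decomposition for $g$-supermartingale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Doob-Meyer-Mertens decomposition of $g$-supermartingale systems, due to Bouchard, Possama\"i and Tan. It covers every $p>1$ and every filtration satisfying the usual conditions, and assumes no path regularity. Weak compactness in a Hilbert space shows that the driver can be linearized around a given process, simultaneously for all stopping times. Linearizing around zero produces the aggregating process and its martingale part. Linearizing around the pair so obtained shows that the remainder is non-decreasing. The proof uses no penalization, reflected equation, optimal stopping or comparison theorem.
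\end{abstract}

\noindent\textbf{Key words:} Doob-Meyer decomposition, $g$-expectation, weak compactness.

\noindent\textbf{MSC Classification (2020):} 60H10, 60G07, 60G44.

\section{Introduction}

The Doob-Meyer theorem turns the supermartingale inequality of dynamic programming into an equation. Peng \cite{Peng} showed that it still does so when conditional expectations are replaced by $g$-expectations. Given a Brownian motion $W$ and a Lipschitz driver $g$, write $\Ec^g_{\sigma,\tau}[\xi]$ for the value at time $\sigma$ of the solution of the backward stochastic differential equation (BSDE) with driver $g$ and terminal condition $\xi$ at time $\tau$. In the Brownian filtration, a square integrable c\`adl\`ag process $X$ such that $X_\sigma\ge \Ec^g_{\sigma,\tau}[X_\tau]$ for all stopping times $\sigma\le\tau$ satisfies
$$
-dX_t=g_t(X_t,Z_t)\,dt-Z_t\cdot dW_t+dA_t
$$
with $A$ non-decreasing. Peng's proof combines penalization with a monotonic limit theorem.

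\medskip\noindent
The value of a control problem, however, often comes as a family of random variables indexed by stopping times, with no known regularity. When $g\equiv0$, such a family is aggregated by a process (Dellacherie and Lenglart \cite{DL}), which can be decomposed without being right-continuous (Mertens \cite{Mertens}). Bouchard, Possama\"i and Tan \cite[Thm.~3.1]{BPT} extended both facts to $g$-expectations on $\Lb^p$, $p>1$, in a general filtration. They aggregate the family by a semicontinuity criterion, obtain left and right limits from a non-linear down-crossing inequality, and remove the right jumps by a non-linear version of Mertens's regularization. They then decompose the resulting c\`adl\`ag process by solving a reflected BSDE, and conclude with a priori estimates. The last two steps rest on \cite{BPTZ}.

\medskip\noindent
For $p=2$, a second proof is due to Grigorova, Imkeller, Offen, Ouknine and Quenez \cite{GIOOQ}, and was extended to general filtrations in \cite{GIOQ}. It goes through reflected BSDEs with irregular obstacles, whose construction uses the classical Mertens decomposition, optimal stopping theory, the Gal'chouk-Lenglart formula and a fixed point argument. See \cite{EOO} for a recent development of this approach. Each of these proofs solves an auxiliary non-linear problem, penalized or reflected, with $X$ as the obstacle.

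\medskip\noindent
We prove the full result of \cite{BPT} without any such problem. Fix a process $u$ with values in the $(y,z)$-space. Along finitely many stopping times, linearizing $g$ around $u$ yields a deflator which turns the family, up to a drift, into a classical supermartingale. The deflators form a weakly compact convex set, on which the supermartingale inequalities are affine constraints. Hence one deflator works for all stopping times at once. This is Proposition~\ref{prop:lin}, and we apply it twice. With $u=0$, it reduces the construction of $X$ and $Z$ to the linear case. With $u=(X,Z)$, the linearization is exact at $(X,Z)$, and it shows that $A$ is non-decreasing. The integrability then follows from the Garsia-Neveu inequality on short time intervals. The only result on BSDEs that we take for granted is the well-posedness needed to define $\Ec^g$. The three linear facts that we use are classical, and the Appendix proves them from the textbook c\`adl\`ag theory.

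\medskip\noindent
Several ingredients have been used before. Linearization of the driver is standard, see El Karoui, Peng and Quenez \cite{EPQ}. So are the convexity and weak compactness of sets of Girsanov densities, see Bene\v{s} \cite{Benes} and Chen and Epstein \cite{CE}. The closest precursors of Proposition~\ref{prop:lin} say that a supermartingale for an infimum of expectations is a supermartingale for one of them. This appears in Riedel \cite{Riedel} in discrete time, and, with the opposite sign, in Ren, Touzi and Zhang \cite[Prop.~4.8]{RTZ} for bounded drifts on the canonical space. The latter corresponds to $g=-\kappa|z|$ and $u=0$. What we believe to be new is the statement for an arbitrary Lipschitz driver, system and base point $u$, and its twofold use to derive the decomposition.

\bigskip\noindent
\textbf{Notations:} (i) Time runs over $[0,T]$. The complete probability space $(\Omega,\Fc,\P)$ carries a filtration $\F=(\Fc_t)$ and a $d$-dimensional $\F$-Brownian motion $W$. Only the usual conditions are required of $\F$. We write $\Tc$ for the set of $[0,T]$-valued stopping times, $\Tc_2$ for the set of pairs $(\sigma,\tau)$ in $\Tc$ with $\sigma\le\tau$, and $\E_\sigma$ for $\E[\,\cdot\,|\Fc_\sigma]$.

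\smallskip\noindent
(ii) We fix $p\in(1,\infty)$, with conjugate exponent $q$, and write $\|\cdot\|_p$ for the norm of $\Lb^p$. As in \cite{BPT}, $\Sb^p$ consists of the c\`adl\`ag adapted $Y$ with $\sup_t|Y_t|\in\Lb^p$, $\Hb^p$ of the $\R^d$-valued predictable $Z$ with $(\int_0^T|Z_s|^2ds)^{1/2}\in\Lb^p$, and $\Ab^p$ of the non-decreasing predictable $A$ with $A_0=0$ and $A_T\in\Lb^p$. The space ${\bf X}^p_{\ell r}$ consists of the optional $X$ with left and right limits such that $X_\tau\in\Lb^p$ for all $\tau\in\Tc$.

\smallskip\noindent
(iii) Local martingales are c\`adl\`ag, and localizing sequences are a.s.\ equal to $T$ from some rank on. A local martingale $N$ is orthogonal to $W$ if $[N,W]=0$. Processes of finite variation are \emph{not} assumed right-continuous. For such a process $V$ and a continuous $G$, $\int G\,dV$ is the pathwise Riemann-Stieltjes integral.

\smallskip\noindent
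(iv) A \emph{$\Tc$-system} is a family $S=\{S(\tau),\tau\in\Tc\}$ such that $S(\tau)$ is $\Fc_\tau$-measurable and $S(\sigma)=S(\tau)$ a.s.\ on $\{\sigma=\tau\}$. An optional process $X$ \emph{aggregates} $S$ if $X_\tau=S(\tau)$ a.s.\ for all $\tau\in\Tc$. By the optional section theorem, this determines $X$ up to indistinguishability.

\section{Linearization of $\Ec^g$-supermartingale systems}

We first recall the linear facts that we need, then introduce the deflators, and finally show that one of them serves for all stopping times.

\subsection{Classical supermartingale systems}

We call a process $X$ \emph{special} if $X=X_0+M-V$, where $X_0$ is $\Fc_0$-measurable, $M$ is a local martingale, $V$ is predictable with finite variation, and $M_0=V_0=0$. Such a process is optional and has left and right limits. The pair $(M,V)$ is unique, because a predictable local martingale of finite variation is constant. We call $V$ the \emph{compensator} of $X$.

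A \emph{supermartingale system} is a $\Tc$-system $R$ of integrable random variables such that $R(\sigma)\ge\E_\sigma[R(\tau)]$ for all $(\sigma,\tau)\in\Tc_2$. The next three lemmas are proved in the Appendix.

\begin{Lemma}[Mertens, Dellacherie-Lenglart]\label{lem:mertens}
Every supermartingale system is aggregated by a special process whose compensator is non-decreasing.
\end{Lemma}

\begin{Lemma}[Integration by parts]\label{lem:ibp}
Let $X=X_0+M-V$ be special and let $G$ be a continuous semimartingale with $G_0=1$. Then $\int G\,dV$ is predictable and
$$
GX=X_0+\int_0^\cdot G_s\,dM_s-\int_0^\cdot G_s\,dV_s+\int_0^\cdot X_{s-}\,dG_s+[G,M].
$$
In particular, $GX$ is special.
\end{Lemma}

\begin{Lemma}[Garsia-Neveu]\label{lem:GN}
Let $A$ be predictable and non-decreasing with $A_0=0$, and let $0\le\xi\in\Lb^p$. If $\E_\tau[A_T-A_\tau]\le\E_\tau[\xi]$ for all $\tau\in\Tc$, then $\|A_T\|_p\le p\|\xi\|_p$.
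\end{Lemma}

\subsection{$g$-expectation and deflators}

The driver $g_t(\omega,y,z)$ is progressively measurable for each $(y,z)\in\R\times\R^d$. We write $x=(y,z)$ and assume that, for some $\kappa>0$,
\begin{equation}\label{eq:g}
|g_t(x)-g_t(x')|\le\kappa|x-x'|\quad\text{for all }x,x'\in\R^{1+d},
\qquad
\E\Big[\int_0^T|g_t(0)|^p\,dt\Big]<\infty .
\end{equation}
These are the assumptions of \cite{BPT}, with $\kappa=\sqrt2L_g$. The Lipschitz bound is required there only $dt\times d\P$-a.e., which makes no difference after modifying $g$ on a null set.

For $\tau\in\Tc$ and $\xi\in\Lb^p(\Fc_\tau)$, the BSDE
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_{t\wedge\tau}^\tau g_s(Y_s,Z_s)\,ds-\int_{t\wedge\tau}^\tau Z_s\cdot dW_s-(N_\tau-N_{t\wedge\tau}),\qquad t\le T,
\end{equation}
has a solution, unique on $[0,\tau]$, with $(Y,Z)\in\Sb^p\times\Hb^p$ and $N$ a martingale orthogonal to $W$ such that $N_0=0$ and $[N]_T^{1/2}\in\Lb^p$, see \cite[Thm.~4.1]{BPTZ}. By definition, $\Ec^g_{\sigma,\tau}[\xi]:=Y_\sigma$ for $\sigma\le\tau$. An \emph{$\Ec^g$-supermartingale system} is a $\Tc$-system $S$ with values in $\Lb^p$ such that $S(\sigma)\ge\Ec^g_{\sigma,\tau}[S(\tau)]$ for all $(\sigma,\tau)\in\Tc_2$.

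\medskip\noindent
Every local martingale null at $0$ can be written uniquely as $\int Z\cdot dW+N$, with $Z$ predictable, $\int_0^T|Z_s|^2ds<\infty$ a.s., and $N$ a local martingale orthogonal to $W$ \cite[Thm.~III.4.11]{JS}. A special process $X$ therefore has exactly one representation
\begin{equation}\label{eq:rep}
X=X_0-\int_0^\cdot g_s(X_s,Z_s)\,ds-A+\int_0^\cdot Z_s\cdot dW_s+N,
\end{equation}
with $(Z,N)$ of this kind and $A$ predictable, of finite variation and null at $0$. Indeed, $A$ is the compensator of $X$ minus the $ds$-integral.

\medskip\noindent
Let $\Ac$ be the set of progressively measurable processes $\alpha=(\beta,\eta)$, with values in $\R\times\R^d$, such that $|\alpha|\le\kappa$. The \emph{deflator} $\Gamma^\alpha>0$ is the solution of
$$
d\Gamma^\alpha_t=\Gamma^\alpha_t(\beta_t\,dt+\eta_t\cdot dW_t),\qquad \Gamma^\alpha_0=1 .
$$
Let $\Uc$ be the set of progressively measurable $\R^{1+d}$-valued processes $u$ such that $\int_0^T|u_s|^2ds$ is bounded. Note that $\int_0^T|g_s(u_s)|ds\in\Lb^p$ for $u\in\Uc$. For a $\Tc$-system $S$, we set
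$$
S^{\alpha,u}(\tau):=\Gamma^\alpha_\tau S(\tau)+\int_0^\tau\Gamma^\alpha_s\big(g_s(u_s)-\alpha_s\cdot u_s\big)ds,\qquad\tau\in\Tc,
$$
and we define $X^{\alpha,u}$ in the same way for a process $X$.

Let $X$ be as in \eqref{eq:rep} and put $x:=(X,Z)$. By Lemma~\ref{lem:ibp}, the compensator of $\Gamma^\alpha X$ is $\int\Gamma^\alpha\{dA+(g(x)-\alpha\cdot x)ds\}$. Hence $X^{\alpha,u}$ is special, with compensator
\begin{equation}\label{eq:key}
\int_0^\cdot\Gamma^\alpha_s\,dA_s+\int_0^\cdot\Gamma^\alpha_s\big\{g_s(x_s)-g_s(u_s)-\alpha_s\cdot(x_s-u_s)\big\}ds .
\end{equation}
The term in braces can be cancelled in two ways: by choosing $\alpha$, as we do in Proposition~\ref{prop:lin}, or by choosing $u=x$, as we do in Theorem~\ref{thm:main}.

\subsection{One deflator for all stopping times}

Let $\LL$ be the Hilbert space of progressively measurable $\R^{1+d}$-valued processes $h$ with $\E\int_0^T|h_s|^2ds<\infty$. We parametrize the deflators by $h=\Gamma^\alpha\alpha$ rather than by $\alpha$.

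\begin{Lemma}\label{lem:K}
The set $\Kc:=\{\Gamma^\alpha\alpha,\ \alpha\in\Ac\}$ is bounded, closed and convex in $\LL$. The map $\Gamma^\alpha\alpha\mapsto\Gamma^\alpha$ is well defined, affine and continuous from $\Kc$ to $\Sb^q$.
\end{Lemma}

\begin{proof}
Since $|\alpha|\le\kappa$, the exponential formula for $\Gamma^\alpha$ and Doob's inequality show that the deflators are bounded in $\Sb^r$ for every $r<\infty$. In particular, $\Kc$ is bounded in $\LL$. For $h=(b,c)\in\LL$, put
$$
G^h:=1+\int_0^\cdot b_s\,ds+\int_0^\cdot c_s\cdot dW_s .
$$
The map $h\mapsto G^h$ is affine and continuous from $\LL$ to $\Sb^2$. If $h=\Gamma^\alpha\alpha$, then $G^h=\Gamma^\alpha$, so that $|h|\le\kappa G^h$. Conversely, if $|h|\le\kappa G^h$ a.e., then $h=G^h\alpha$ for some $\alpha\in\Ac$, and $G^h=\Gamma^\alpha$ because both solve the same linear equation. Thus
$$
\Kc=\{h\in\LL:\ |h|\le\kappa G^h\ \ dt\times d\P\text{-a.e.}\},
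$$
which is closed and convex. On $\Kc$, the map $h\mapsto G^h$ is continuous into $\Sb^2$ and bounded in $\Sb^{2q}$, hence continuous into $\Sb^q$.
\end{proof}

\begin{Proposition}\label{prop:lin}
Let $S$ be an $\Ec^g$-supermartingale system. For every $u\in\Uc$, there exists $\alpha\in\Ac$ such that $S^{\alpha,u}$ is a supermartingale system.
\end{Proposition}

\begin{proof}
(a) \textsl{Reduction to finitely many stopping times.} For $h=\Gamma^\alpha\alpha\in\Kc$, the $\Tc$-system $S^{\alpha,u}$ equals
$$
R^h(\tau):=G^h_\tau S(\tau)+\int_0^\tau\big(G^h_s\,g_s(u_s)-h_s\cdot u_s\big)ds .
$$
By Lemma~\ref{lem:K} and H\"older's inequality, $h\mapsto R^h(\tau)$ is affine and continuous from $\Kc$ to $\Lb^1$. The sets
$$
\Kc_{\sigma,\tau}:=\{h\in\Kc:\ R^h(\sigma)\ge\E_\sigma[R^h(\tau)]\},\qquad(\sigma,\tau)\in\Tc_2,
$$
are therefore bounded, closed and convex in $\LL$, hence weakly compact. We must show that they have a common point, and it suffices to do so for finitely many of them.

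\smallskip\noindent
(b) \textsl{Reduction to a chain.} Fix finitely many pairs in $\Tc_2$. Let $\tau_1\le\dots\le\tau_n$ be the increasing rearrangement, $\omega$ by $\omega$, of all the stopping times occurring in them. The $\tau_i$ are stopping times. Since $R^h$ is a $\Tc$-system, each of our pairs $(\sigma,\tau)$ satisfies
$$
R^h(\tau)-R^h(\sigma)=\sum_{i<n}\1_{\{\sigma\le\tau_i<\tau\}}\big(R^h(\tau_{i+1})-R^h(\tau_i)\big).
$$
Moreover, $B\cap\{\sigma\le\tau_i<\tau\}\in\Fc_{\tau_i}$ for all $B\in\Fc_\sigma$. So any $h$ in $\bigcap_{i<n}\Kc_{\tau_i,\tau_{i+1}}$ belongs to $\Kc_{\sigma,\tau}$.

\smallskip\noindent
(c) \textsl{Linearization along the chain.} For $i<n$, let $x^i=(Y^i,Z^i)$ be given by \eqref{eq:bsde} with terminal time $\tau_{i+1}$ and terminal condition $S(\tau_{i+1})$. Define
$$
\alpha_s:=\sum_{i<n}\1_{\{\tau_i<s\le\tau_{i+1},\ x^i_s\ne u_s\}}\,\frac{g_s(x^i_s)-g_s(u_s)}{|x^i_s-u_s|^2}\,(x^i_s-u_s).
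$$
Then $\alpha\in\Ac$ by \eqref{eq:g}. Up to time $\tau_{i+1}$, the process $Y^i$ has the form \eqref{eq:rep} with $A=0$. By \eqref{eq:key} and the choice of $\alpha$, the compensator of $U^i:=(Y^i)^{\alpha,u}$ is constant on $[\tau_i,\tau_{i+1}]$. Thus $U^i_{\cdot\wedge\tau_{i+1}}-U^i_{\cdot\wedge\tau_i}$ is a local martingale. It is a martingale, since $\sup_t|U^i_t|$ is integrable by H\"older's inequality. As $Y^i_{\tau_{i+1}}=S(\tau_{i+1})$ and $Y^i_{\tau_i}\le S(\tau_i)$, we get
$$
\E_{\tau_i}[S^{\alpha,u}(\tau_{i+1})]=\E_{\tau_i}[U^i_{\tau_{i+1}}]=U^i_{\tau_i}\le S^{\alpha,u}(\tau_i).
$$
Hence $\Gamma^\alpha\alpha\in\Kc_{\tau_i,\tau_{i+1}}$ for all $i<n$.
\end{proof}

\section{Decomposition of $g$-supermartingale systems}

\subsection{The Doob-Meyer-Mertens theorem}

The following is \cite[Thm.~3.1]{BPT}. That statement also assumes that $\{S(\tau),\tau\in\Tc\}$ is uniformly integrable, which our proof does not use.

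\begin{Theorem}\label{thm:main}
Let $g$ satisfy \eqref{eq:g} and let $S$ be an $\Ec^g$-supermartingale system. Then $S$ is aggregated by a process $X\in{\bf X}^p_{\ell r}$.

If moreover $\esssup_{\tau\in\Tc}S(\tau)\in\Lb^p$, there exist $(Z,A)\in\Hb^p\times\Ab^p$ and a c\`adl\`ag martingale $N$, orthogonal to $W$, with $N_0=0$ and $\E[[N]_T^{p/2}]<\infty$, such that
\begin{equation}\label{eq:main}
X_\sigma=X_\tau+\int_\sigma^\tau g_s(X_s,Z_s)\,ds+A_\tau-A_\sigma-\int_\sigma^\tau Z_s\cdot dW_s-(N_\tau-N_\sigma)
\end{equation}
for all $(\sigma,\tau)\in\Tc_2$. The quadruple $(X,Z,A,N)$ is unique.
\end{Theorem}

\begin{proof}
(a) \textsl{Aggregation, decomposition and uniqueness.} Apply Proposition~\ref{prop:lin} with $u=0$. By Lemma~\ref{lem:mertens}, the resulting system $S^{\alpha,0}$ is aggregated by a special process $R$. Then
$$
X:=\frac1{\Gamma^\alpha}\Big(R-\int_0^\cdot\Gamma^\alpha_s\,g_s(0)\,ds\Big)
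$$
aggregates $S$, and it is special by Lemma~\ref{lem:ibp}. In particular, $X\in{\bf X}^p_{\ell r}$. Let $(Z,A,N)$ be given by \eqref{eq:rep}, so that \eqref{eq:main} holds. Conversely, \eqref{eq:main} implies \eqref{eq:rep} by the optional section theorem, which gives uniqueness.

\smallskip\noindent
(b) \textsl{The process $A$ is non-decreasing.} Put $x:=(X,Z)$ and
$$
\theta_n:=\inf\Big\{t:\int_0^t|x_s|^2ds\ge n\Big\}\wedge T .
$$
Apply Proposition~\ref{prop:lin} again, now with $u:=x\1_{[0,\theta_n]}\in\Uc$, and let $\alpha$ be the new coefficient. The special process $X^{\alpha,u}$ aggregates a supermartingale system, so its compensator is non-decreasing by Lemma~\ref{lem:mertens}. By \eqref{eq:key}, this compensator equals $\int_0^\cdot\Gamma^\alpha_s\,dA_s$ on $[0,\theta_n]$. Since $\Gamma^\alpha$ is continuous and positive, $A$ is non-decreasing on $[0,\theta_n]$. Finally, $\theta_n=T$ for $n$ large, a.s.

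\smallskip\noindent
(c) \textsl{Integrability.} Assume that $\esssup_\tau S(\tau)\in\Lb^p$. We also have $S(\tau)\ge Y_\tau$ for all $\tau\in\Tc$, where $Y\in\Sb^p$ solves \eqref{eq:bsde} with terminal condition $S(T)$ at $T$. Hence there is $\zeta\in\Lb^p$ such that $|X_\tau|\le\zeta$ a.s.\ for each $\tau\in\Tc$. By Fubini's theorem, $\int_0^T|X_s|ds\le T\zeta$. Put
$$
\xi_0:=(2+\kappa T)\zeta+\int_0^T|g_s(0)|ds\in\Lb^p,\qquad M:=\int_0^\cdot Z_s\cdot dW_s+N,
$$
and note that $[M]=\int_0^\cdot|Z_s|^2ds+[N]$.

Fix $0\le a<b\le T$, and $\theta\in\Tc$ such that $M_{\cdot\wedge\theta}$ is a martingale and $\int_0^\theta|Z_s|^2ds$ is bounded. Set
$$
\hat A:=A_{\cdot\wedge b\wedge\theta}-A_{\cdot\wedge a\wedge\theta},\qquad
\hat M:=M_{\cdot\wedge b\wedge\theta}-M_{\cdot\wedge a\wedge\theta},\qquad
\xi:=\xi_0+\kappa\int_{a\wedge\theta}^{b\wedge\theta}|Z_s|ds\in\Lb^p .
$$
Writing \eqref{eq:main} between $(\tau\vee a)\wedge b\wedge\theta$ and $b\wedge\theta$, we get
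$$
\big|(\hat A_T-\hat A_\tau)-(\hat M_T-\hat M_\tau)\big|\le\xi\qquad\text{for all }\tau\in\Tc .
$$
Thus $\E_\tau[\hat A_T-\hat A_\tau]\le\E_\tau[\xi]$, and Lemma~\ref{lem:GN} gives $\|\hat A_T\|_p\le p\|\xi\|_p$. Taking $\tau=0$ then yields $\|\hat M_T\|_p\le(p+1)\|\xi\|_p$. By the inequalities of Doob and Burkholder-Davis-Gundy, $\|[\hat M]_T^{1/2}\|_p\le C_p\|\xi\|_p$, where $C_p$ depends only on $p$. By the Cauchy-Schwarz inequality,
$$
\|\xi\|_p\le\|\xi_0\|_p+\kappa\sqrt{b-a}\,\big\|[\hat M]_T^{1/2}\big\|_p\le\|\xi_0\|_p+\kappa C_p\sqrt{b-a}\,\|\xi\|_p .
$$
If $b-a\le(2\kappa C_p)^{-2}$, it follows that $\|\xi\|_p\le2\|\xi_0\|_p$. Letting $\theta$ run through a localizing sequence, Fatou's lemma gives
$$
\|A_b-A_a\|_p+\big\|([M]_b-[M]_a)^{1/2}\big\|_p\le2(p+C_p)\|\xi_0\|_p .
$$
Finitely many such intervals cover $[0,T]$. Therefore $A\in\Ab^p$, $Z\in\Hb^p$ and $[N]_T^{1/2}\in\Lb^p$, and the last property makes $N$ a martingale.
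\end{proof}

\subsection{Remarks}

Equation \eqref{eq:main} gives $A_{t+}-A_t=X_t-X_{t+}$. So $A$ is c\`adl\`ag whenever $X$ is, and Peng's theorem is recovered as a special case. Steps (a) and (b) do not use the assumption on $\esssup_\tau S(\tau)$. Every $\Ec^g$-supermartingale system thus satisfies \eqref{eq:main} with $A$ non-decreasing, if one only asks $Z$ to be pathwise square integrable and $N$ to be a local martingale.

\medskip\noindent
No convexity of $g$ is needed because of the identity
$$
g_t(x)=\max_{u}\min_{|\alpha|\le\kappa}\{g_t(u)+\alpha\cdot(x-u)\},
$$
of a type familiar from differential games, see Evans and Souganidis \cite{ES}. Compactness takes care of the minimum, and the maximum is attained at $u=x$.

\medskip\noindent
In step (c), we control the non-decreasing part by a potential-type inequality and deduce the bound on the martingale from it. This strategy is also the one behind the estimates of \cite{BPTZ}. As in \cite{BPT}, the case $p=1$ is not covered.

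\appendix
\section{Appendix}

The results proved here do not involve $g$, and none of them is new. We include them so that the argument rests only on the c\`adl\`ag theory, for which we refer to \cite{DM}.

\subsection{Mertens's decomposition in the linear case}

We follow Mertens's idea of adding back the right jumps, arranged so as to give the aggregation at the same time. We use the Doob-Meyer theorem in the following form: a c\`adl\`ag supermartingale is special, with a non-decreasing compensator.

\begin{proof}[Proof of Lemma~\ref{lem:mertens}]
Let $R$ be a supermartingale system and let $D_n:=\{kT2^{-n},\,0\le k\le2^n\}$. For $t<T$, let $\bar R_t$ be the limit of $R(r)$ as $r>t$ decreases to $t$ in $\bigcup_nD_n$, and put $\bar R_T:=R(T)$. By Doob's regularization theorem, this defines a c\`adl\`ag adapted process. Then $J(\tau):=R(\tau)-\bar R_\tau$ is a $\Tc$-system with $J(T)=0$.

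\smallskip\noindent
(a) Fix $(\sigma,\tau)\in\Tc_2$. Let $\sigma_n$ be the first point of $D_n$ strictly after $\sigma$, with $\sigma_n:=T$ if $\sigma=T$. Then $R(\sigma_n)\to\bar R_\sigma$ a.s. The convergence also holds in $\Lb^1$, since $(R(\sigma_n))_n$ is a reversed supermartingale with bounded expectations. Letting $n\to\infty$ in $R(\sigma)\ge\E_\sigma[R(\sigma_n)]$ gives $J(\sigma)\ge0$. Moreover,
$$
R(\sigma_n\wedge\tau)=R(\sigma_n)\1_{\{\sigma_n<\tau\}}+R(\tau)\1_{\{\sigma_n\ge\tau\}}\longrightarrow R(\sigma)-J(\sigma)\1_{\{\sigma<\tau\}}\quad\text{in }\Lb^1 .
$$
As $\E[R(\sigma_n\wedge\tau)]\ge\E[R(\tau)]$, we obtain
\begin{equation}\label{eq:J}
\E[J(\sigma)\1_{\{\sigma<\tau\}}]\le\E[R(\sigma)-R(\tau)].
\end{equation}

\noindent
(b) For a finite or countable family $F=(\rho_i)$ in $\Tc$, put
$$
I^F_t:=\sum_iJ(\rho_i)\,\1_{\{\rho_i<t\}}\,\1_{\{\rho_i\ne\rho_j\text{ for all }j<i\}} .
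$$
Each instant is counted once, so $I^F$ does not depend on the enumeration and increases with $F$. Suppose that $F$ is finite, and let $\sigma=\theta_0\le\dots\le\theta_m=\tau$ be the increasing rearrangement of $\sigma$, $\tau$ and the $(\rho_i\vee\sigma)\wedge\tau$. Then $I^F_\tau-I^F_\sigma\le\sum_{k<m}J(\theta_k)\1_{\{\theta_k<\theta_{k+1}\}}$, and \eqref{eq:J} gives
\begin{equation}\label{eq:I}
\E[I^F_\tau-I^F_\sigma]\le\E[R(\sigma)-R(\tau)].
\end{equation}
This extends to countable $F$ by monotone convergence. The supremum of $\E[I^F_T]$ over countable families is thus finite, and it is attained by the union $F$ of a maximizing sequence. The corresponding process $I:=I^F$ is non-decreasing, adapted and left-continuous, hence predictable. Adding any $\tau\in\Tc$ to $F$ cannot increase $\E[I^F_T]$, so $J(\tau)=0$ a.s.\ on $\{\tau\ne\rho_i\text{ for all }i\}$. With the convention $I_{T+}:=I_T$, it follows that $I_{\tau+}-I_\tau=J(\tau)$ for all $\tau\in\Tc$.

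\smallskip\noindent
(c) The c\`adl\`ag adapted process $(\bar R_t+I_{t+})_{t\le T}$ therefore takes the value $R(\tau)+I_\tau$ at each $\tau\in\Tc$. By \eqref{eq:I}, the expectation of this value is non-increasing in $\tau$, so the process is a supermartingale. Let $R(0)+M-V$ be its Doob-Meyer decomposition. Then $R(0)+M-(V+I)$ aggregates $R$.
\end{proof}

\subsection{Integration by parts}

\begin{proof}[Proof of Lemma~\ref{lem:ibp}]
The usual formula applies to $G(X_0+M)$, so it suffices to show that
\begin{equation}\label{eq:GV}
GV-\int_0^\cdot G_s\,dV_s=\int_0^\cdot V_{s-}\,dG_s .
\end{equation}
For any partition $(t_i)$ of $[0,t]$,
$$
G_tV_t-\sum_iG_{t_{i+1}}(V_{t_{i+1}}-V_{t_i})=\sum_iV_{t_i}(G_{t_{i+1}}-G_{t_i}).
$$
As the mesh tends to $0$, this gives \eqref{eq:GV} at time $t$, by dominated convergence for stochastic integrals. The increment of the left-hand side of \eqref{eq:GV} over $[s,t]$ is $\int_s^t(G_t-G_r)dV_r+V_s(G_t-G_s)$. Both sides are thus continuous, hence indistinguishable. Since $GV$ is predictable, so is $\int G\,dV$.
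\end{proof}

\subsection{The Garsia-Neveu inequality}

This is the classical argument, see \cite[Ch.~VI]{DM}. It does not require right-continuity.

\begin{proof}[Proof of Lemma~\ref{lem:GN}]
The process $A\wedge n$ satisfies the same hypothesis, so we may assume that $A$ is bounded. Fix $\lambda>0$ and let $\rho:=\inf\{t\le T:A_t>\lambda\}$, with $\inf\emptyset=\infty$. Let $\rho':=\rho$ if $\rho\le T$ and $A_\rho>\lambda$, and $\rho':=\infty$ otherwise. The graph of $\rho'$ is the predictable set $\{A>\lambda\}\cap[\![0,\rho]\!]$, and $\rho'>0$. So there are stopping times $\rho_k<\rho'$ increasing to $\rho'$.

Put $\tau_k:=\rho_k\wedge\rho\wedge T$. Then $A_{\tau_k}\le\lambda$, which forces $\tau_k<T$ on $\{A_T>\lambda\}$. On $\{A_T\le\lambda\}$, we have $\tau_k=T$ for $k$ large. Hence
$$
\E[(A_T-\lambda)^+]\le\E[(A_T-A_{\tau_k})\1_{\{\tau_k<T\}}]\le\E[\xi\1_{\{\tau_k<T\}}]\longrightarrow\E[\xi\1_{\{A_T>\lambda\}}].
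$$
Integrating against $p(p-1)\lambda^{p-2}d\lambda$ gives $\E[A_T^p]\le p\,\E[\xi A_T^{p-1}]$, and H\"older's inequality concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benes} V.~E. Bene\v{s}. Existence of optimal stochastic control laws. \emph{SIAM J. Control}, 9:446--472, 1971.

\bibitem{BPT} B.~Bouchard, D.~Possama\"i and X.~Tan. A general Doob-Meyer-Mertens decomposition for $g$-supermartingale systems. \emph{Electron. J. Probab.}, 21, 2016. arXiv:1505.00597.

\bibitem{BPTZ} B.~Bouchard, D.~Possama\"i, X.~Tan and C.~Zhou. A unified approach to a priori estimates for supersolutions of BSDEs in general filtrations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54:154--172, 2018. arXiv:1507.06423.

\bibitem{CE} Z.~Chen and L.~Epstein. Ambiguity, risk, and asset returns in continuous time. \emph{Econometrica}, 70:1403--1443, 2002.

\bibitem{DL} C.~Dellacherie and E.~Lenglart. Sur des probl\`emes de r\'egularisation, de recollement et d'interpolation en th\'eorie des martingales. In \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, pages 328--346. Springer, 1981.

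\bibitem{DM} C.~Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential}, volumes A and B. North-Holland, 1978 and 1982.

\bibitem{EPQ} N.~El Karoui, S.~Peng and M.-C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance}, 7:1--71, 1997.

\bibitem{EOO} B.~Elmansouri, A.~Ouknine and Y.~Ouknine. Reflected backward stochastic differential equations on Meyer $\sigma$-fields and nonlinear optimal stopping. arXiv:2612.12983, 2026.

\bibitem{ES} L.~C. Evans and P.~E. Souganidis. Differential games and representation formulas for solutions of Hamilton-Jacobi-Isaacs equations. \emph{Indiana Univ. Math. J.}, 33:773--797, 1984.

\bibitem{GIOOQ} M.~Grigorova, P.~Imkeller, E.~Offen, Y.~Ouknine and M.-C. Quenez. Reflected BSDEs when the obstacle is not right-continuous and optimal stopping. \emph{Ann. Appl. Probab.}, 27:3153--3188, 2017. arXiv:1504.06094.

\bibitem{GIOQ} M.~Grigorova, P.~Imkeller, Y.~Ouknine and M.-C. Quenez. Optimal stopping with $f$-expectations: the irregular case. \emph{Stochastic Process. Appl.}, 130:1258--1288, 2020. arXiv:1611.09179.

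\bibitem{JS} J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.

\bibitem{Mertens} J.-F. Mertens. Th\'eorie des processus stochastiques g\'en\'eraux, applications aux surmartingales. \emph{Z. Wahrsch. Verw. Gebiete}, 22:45--68, 1972.

\bibitem{Peng} S.~Peng. Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob-Meyer's type. \emph{Probab. Theory Related Fields}, 113:473--499, 1999.

\bibitem{RTZ} Z.~Ren, N.~Touzi and J.~Zhang. Comparison of viscosity solutions of semi-linear path-dependent PDEs. arXiv:1410.7281, 2014.

\bibitem{Riedel} F.~Riedel. Optimal stopping with multiple priors. \emph{Econometrica}, 77:857--908, 2009.

\end{thebibliography}

\end{document}
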